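\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}

\title{A Short Proof of Absence of Zeros for the Potts Model\\
with fewer than $2\Delta$ Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Delta$ and $q$ be positive integers with $q\ge 1.94\Delta$. We show that
the partition function of the $q$-state Potts model on a graph of maximum degree
at most $\Delta$ has no complex zero within distance $\kappa/\Delta$ of $[0,1]$,
where $\kappa>0$ is an absolute constant. This contains the theorem of Bencs,
Berrekkal, and Regts, who assumed $q\ge 1.998\Delta$. The proof is a single short
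induction that treats all degrees and all points of $[0,1]$ alike. It uses no
couplings and no case analysis of neighborhoods.

By Barvinok's interpolation method, the number of proper $q$-colorings of these
graphs can therefore be approximated deterministically in polynomial time.
\end{abstract}

\section{Introduction}

How many colors are needed before the proper $q$-colorings of a graph of maximum
degree $\Delta$ can be counted approximately in polynomial time? For randomized
algorithms, Jerrum~\cite{Jer} showed that $q>2\Delta$ is enough, and
Vigoda~\cite{Vig} lowered this to $q>11\Delta/6$; see~\cite{CV,Yang} for later
progress. Deterministic algorithms have been obtained from correlation
decay~\cite{GK,LY}, from coupling independence~\cite{CFGZZ}, and from the absence
of complex zeros of a partition function. This paper concerns the last of these.

\paragraph{The Potts model and its zeros.}
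Write $[q]=\{1,\dots,q\}$. The \emph{partition function of the Potts model} on a
graph $G=(V,E)$ is the polynomial
\[
Z_G(q;z)=\sum_{\phi:V\to[q]}z^{m(\phi)},
\]
where $m(\phi)$ counts the edges whose two ends have the same color under $\phi$.
The interval $[0,1]$ is the anti-ferromagnetic range. It joins the trivial value
$Z_G(q;1)=q^{|V|}$ to the number of proper colorings $Z_G(q;0)$. Barvinok's
interpolation method~\cite{Bar}, as refined by Patel and Regts~\cite{PR}, turns a
zero-free neighborhood of this interval into an approximation algorithm. Such
neighborhoods were found for $q\ge e\Delta+1$ by Bencs, Davies, Patel, and
Regts~\cite{BDPR}, and for $q\ge2\Delta$ by Liu, Sinclair, and
Srivastava~\cite{LSS}.

\paragraph{Earlier proofs below $2\Delta$.}
Bencs, Berrekkal, and Regts~\cite{BBR} were the first to pass $2\Delta$. They
proved that for $\Delta\ge3$ and $q\ge(2-\eta)\Delta$, with $\eta=0.002$, some
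open set containing $[0,1]$ is zero-free for all graphs of maximum degree at most
$\Delta$. Their set has width of order $\Delta^{-4}$. They refine the induction
of~\cite{LSS} by a detailed case analysis of the colors blocked near a vertex and
of the edge density of its neighborhood.

Shao and Shi~\cite{SS} recently reached $q\ge11\Delta/6$, and also
$q\ge1.809\Delta$ for $\Delta\ge125$, by a different route. They show that
coupling independence implies zero-freeness, using an induction over separating
spheres and a separate argument at $z=0$. They then establish coupling
independence by extending the coupling for Vigoda's flip dynamics to the Potts
model.

\paragraph{Our contributions.}
We give a short, self-contained proof of the following theorem.

\begin{theorem}\label{thm:main}
There is an absolute constant $\kappa>0$ with the following property. Let
$\Delta\ge1$ and $q\ge1.94\Delta$ be integers, and let $G$ be a graph of maximum
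degree at most $\Delta$. Then $Z_G(q;z)\ne0$ for all $z\in\mathbb C$ at distance
less than $\kappa/\Delta$ from $[0,1]$.
\end{theorem}

This is the main theorem of~\cite{BBR}, with $\eta=0.06$ and with a region of
width of order $\Delta^{-1}$. The range of $q$ is smaller than in~\cite{SS}; the
point here is the simplicity of the argument.

We keep the framework of~\cite{LSS,BBR}, in which log-ratios of partition
functions at a complex point are compared inductively with their values at a
nearby real point. That framework tracks the effect of \emph{recoloring} a
precolored neighbor. We also track the effect of \emph{adding} one, which is the
operation behind the recursion of Gamarnik and Katz~\cite{GK} used by Lu and
Yin~\cite{LY}. The new observation is that a bound for either effect yields a
bound for the other, and that the round trip gains a constant factor
(Lemma~\ref{lem:key}).

For fixed $q$ and $\Delta$, the method of~\cite{Bar,PR} converts any open set that
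contains $[0,1]$, and is zero-free for all graphs of maximum degree at most
$\Delta$, into an algorithm of the following kind; see the proof
of~\cite[Corollary~1]{BDPR}. So we obtain the same consequence as in~\cite{BBR}.

\begin{corollary}
Fix $\Delta\ge1$, $q\ge1.94\Delta$ and $w\in[0,1]$. For $n$-vertex graphs $G$ of
maximum degree at most $\Delta$ and $\gamma>0$, the value $Z_G(q;w)$ can be
approximated within a factor $e^{\gamma}$ in deterministic time polynomial in
$n/\gamma$.
\end{corollary}

\paragraph{Organization and conventions.}
Section~\ref{sec:setup} states the inductive form of Theorem~\ref{thm:main} and
outlines its proof. Section~\ref{sec:root} contains the main inequalities,
Section~\ref{sec:perturb} a Taylor expansion, and Section~\ref{sec:proof} the
induction. Throughout, $q\ge1.94\Delta$, graphs are finite and simple, and
$0^0=1$.

\section{Setup and outline of the approach}\label{sec:setup}

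\subsection{Definitions and an expanded theorem}

A \emph{pinned graph} is a graph $G=(V,E)$ in which each vertex $v$ carries
$k_{v,c}\ge0$ \emph{pins} of each color $c\in[q]$. A pin plays the role of a
precolored leaf, but we do not count it as a vertex. Accordingly we set
\[
Z_G(z)=\sum_{\phi:V\to[q]}z^{\,m(\phi)+\sum_{v}k_{v,\phi(v)}},
\]
which is $1$ if $V$ is empty. The \emph{degree} $\deg(v)$ is the number of
neighbors of $v$ plus the number of pins at $v$. Let $\cG$ be the class of pinned
graphs with all degrees at most $\Delta$. We write $G-v$ for $G$ with $v$ and its
pins deleted, and $G+(v,a)$ for $G$ with one more pin of color $a$ at $v$.

Let $G\in\cG$ and $w\in[0,1]$. Every coloring of $G-v$ leaves at least $q-\Delta$
colors that appear on no neighbor and no pin of $v$. Therefore
\begin{equation}\label{eq:greedy}
Z_G(w)\ge(q-\Delta)\,Z_{G-v}(w),
\end{equation}
and by induction $Z_G(w)>0$.

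For $w\in[0,1]$ and $\eps>0$, consider the disk
\[
U=\{z\in\mathbb C:\ |z-w|<\eps^2/\Delta\}.
\]
If $Z_G$ has no zero in $U$, let $L_G$ be the unique continuous function on $U$
with
\[
Z_G(z)=Z_G(w)\,e^{L_G(z)}\qquad\text{and}\qquad L_G(w)=0.
\]

\begin{theorem}\label{thm:expanded}
There are absolute constants $\eps,C>0$ such that the following holds for every
$w\in[0,1]$ and $G\in\cG$. The polynomial $Z_G$ has no zero in $U$. If
$\deg(v)<\Delta$ and $a,b\in[q]$, then on $U$ we have
\begin{align}
\bigl|L_{G+(v,a)}-L_G\bigr|
  &\le \eps\log\frac{Z_G(w)}{Z_{G+(v,a)}(w)}+\frac{C\eps^2}{\Delta},
  \tag{A}\label{eq:A}\\
\bigl|L_{G+(v,a)}-L_{G+(v,b)}\bigr|&\le\frac{\eps}{\Delta}.
  \tag{B}\label{eq:B}
\end{align}
\end{theorem}

Theorem~\ref{thm:main} follows with $\kappa=\eps^2$, by taking graphs without
pins and letting $w$ range over $[0,1]$.

\subsection{Local notation and outline of the proof}

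Fix $w\in[0,1]$, $G\in\cG$ and a vertex $v$, called the \emph{root}, and write
$k_c=k_{v,c}$. Let $G_c\in\cG$ be obtained from $G-v$ by adding one pin of color
$c$ at each neighbor of $v$. Sorting the colorings by the color of the root gives
\begin{equation}\label{eq:expand}
Z_G(z)=\sum_{c}z^{k_c}Z_{G_c}(z),\qquad
Z_{G+(v,a)}(z)=Z_G(z)-(1-z)z^{k_a}Z_{G_a}(z).
\end{equation}
At the real point $w$ we define
\[
x_c=\log\frac{Z_{G-v}(w)}{Z_{G_c}(w)},\qquad
S=\frac{Z_G(w)}{Z_{G-v}(w)}=\sum_c w^{k_c}e^{-x_c},\qquad
p_c=\frac{w^{k_c}e^{-x_c}}{S}.
\]
Adding pins cannot increase the partition function at $w$, so $x_c\ge0$. The
vector $(p_c)$ is the marginal distribution of the root. A bar denotes the average
with respect to it; for example, $\bar x=\sum_cp_cx_c$. If $\deg(v)<\Delta$, we
also put
\[
r_a=\frac{Z_{G+(v,a)}(w)}{Z_G(w)}=1-(1-w)p_a,\qquad t_a=\frac{1-r_a}{r_a}.
\]

The induction works with the quantities
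\begin{equation}\label{eq:xi}
\xi_c=L_{G_c}-L_{G-v},
\end{equation}
which involve only graphs with fewer vertices than $G$. Up to errors of second
order in $\eps$, it runs as follows. Summing \eqref{eq:B} over the neighbors of
$v$ gives $|\xi_a-\xi_b|\le\eps$, and summing \eqref{eq:A} gives
$|\xi_c|\le\eps x_c$. A Taylor expansion shows that $L_{G+(v,a)}-L_G$ equals
\begin{equation}\label{eq:D}
D_a=t_a(\bar\xi-\xi_a).
\end{equation}
It remains to bound $D_a$ and $D_a-D_b$.

On its own, the bound $|\xi_a-\xi_b|\le\eps$ gives
$|D_a-D_b|\le\eps\max(t_a,t_b)\le\eps/(q-\Delta)$, which suffices only for
$q\ge2\Delta$. However, $t_a$ can be close to $1/(q-\Delta)$ only when $x_a$ is
small, and then $|\xi_a|\le\eps x_a$ is small too. This trade-off takes us below
$2\Delta$.

\section{Bounds at the root vertex}\label{sec:root}

We begin with some consequences of \eqref{eq:greedy}.

\begin{lemma}\label{lem:basic}
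We have $q/3\le q-\Delta\le S\le q$ and $1\le e^{\bar x}\le q/(q-\Delta)$. If
$\deg(v)<\Delta$, then every color $a$ satisfies
\[
r_a\ge\frac13\qquad\text{and}\qquad 0\le t_a\le\frac{e^{-x_a}}{q-\Delta}.
\]
\end{lemma}

\begin{proof}
The bounds on $S$ follow from \eqref{eq:greedy} and $x_c\ge0$. By Jensen's
inequality,
\[
1\le e^{\bar x}\le\sum_cp_ce^{x_c}=\frac1S\sum_cw^{k_c}\le\frac q{q-\Delta}.
\]
If $\deg(v)<\Delta$, then $G+(v,a)\in\cG$, and \eqref{eq:greedy} for this graph
reads $r_aS\ge q-\Delta$. Hence $r_a\ge1/3$, and
$t_a=(1-w)w^{k_a}e^{-x_a}/(r_aS)$ lies in the stated range.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
Suppose that $\deg(v)<\Delta$. Let $\xi_1,\dots,\xi_q$ be any complex numbers,
define $D_a$ by \eqref{eq:D}, and let $\eps,\delta\ge0$. Then for all $a,b\in[q]$:
\begin{itemize}
\item[(i)] if $|\xi_c-\xi_{c'}|\le\eps$ for all $c,c'$, then
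$|D_a|\le\eps\log(1/r_a)$;
\item[(ii)] if $|\xi_c|\le\eps x_c+\delta$ for all $c$, then
$|D_a-D_b|\le(0.998\,\eps+3\delta)/\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $|\bar\xi-\xi_a|\le\sum_{c\ne a}p_c\,\eps=(1-p_a)\eps\le r_a\eps$.
Hence $|D_a|\le\eps(1-r_a)\le\eps\log(1/r_a)$.

(ii) By symmetry assume $t_a\ge t_b$. Since
$D_a-D_b=(t_a-t_b)\bar\xi-t_a\xi_a+t_b\xi_b$ and $|\bar\xi|\le\eps\bar x+\delta$,
the triangle inequality gives
\[
|D_a-D_b|\le\eps\bigl(t_a(x_a+\bar x)+t_b(x_b-\bar x)\bigr)+2t_a\delta .
\]
Here $2t_a\le2/(q-\Delta)\le3/\Delta$. Now apply the inequality $s\le e^{s-1}$,
valid for all real $s$, to $s=x_a+\bar x$ and to $s=x_b-\bar x$. Using
Lemma~\ref{lem:basic} and writing $\alpha=q/\Delta$, we get
\begin{align*}
t_a(x_a+\bar x)+t_b(x_b-\bar x)
&\le\frac{e^{\bar x}+e^{-\bar x}}{e\,(q-\Delta)}\\
&\le\frac1{e\,(q-\Delta)}\left(\frac q{q-\Delta}+\frac{q-\Delta}q\right)
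=\frac1{e\Delta}\left(\frac\alpha{(\alpha-1)^2}+\frac1\alpha\right).
\end{align*}
The second step holds because $y+1/y$ increases for $y\ge1$. The last bracket
decreases for $\alpha>1$, and at $\alpha=1.94$ it is less than
$2.1956+0.5155=2.7111<0.998\,e$.
\end{proof}

\section{The behavior of $Z_G$ near $w$}\label{sec:perturb}

We now check that $D_a$ is the first-order effect of adding a pin. In this section
$\xi_c$ is given by \eqref{eq:xi}.

\begin{lemma}\label{lem:taylor}
There is an absolute constant $C\ge1$ such that the following holds for
$0<\eps\le1/C$. Suppose that $Z_{G-v}$ and all $Z_{G_c}$ have no zero in $U$, and
that $|\xi_c-\xi_{c'}|\le\eps$ on $U$ for all $c,c'$. Then $Z_G$ has no zero in
$U$. If $\deg(v)<\Delta$, then for every color $a$ the same is true of
$Z_{G+(v,a)}$, and
\[
\bigl|L_{G+(v,a)}-L_G-D_a\bigr|\le C\eps^2/\Delta\qquad\text{on }U.
\]
\end{lemma}

\begin{proof}
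All constants implicit in $O(\cdot)$ below are absolute, and we take $\eps\le1$
smaller than a suitable absolute constant. Fix $z\in U$ and put
$\zeta_c=\xi_c-\bar\xi$, so that $|\zeta_c|\le\eps$ and $\sum_cp_c\zeta_c=0$. Define
\[
Y_c=\frac{z^{k_c}e^{-x_c+\zeta_c}}S,\qquad Y=\sum_cY_c,\qquad
N=Se^{\bar\xi}Z_{G-v}(z)\ne0 .
\]
Since $Z_{G_c}(z)=e^{-x_c+\xi_c}Z_{G-v}(z)$, the identities \eqref{eq:expand}
become
\[
Z_G(z)=NY,\qquad Z_{G+(v,a)}(z)=N\bigl(Y-(1-z)Y_a\bigr).
\]
From $k_c\le\Delta$ and $|z|\le1+1/\Delta$ we get
$|z^{k_c}-w^{k_c}|\le\Delta|z-w|(1+1/\Delta)^\Delta=O(\eps^2)$. Moreover
$e^{\zeta_c}=1+\zeta_c+O(\eps^2)$, and $e^{-x_c}/S\le3/q$ by
Lemma~\ref{lem:basic}. Hence
\[
Y_c=p_c(1+\zeta_c)+O(\eps^2/q).
\]
Summing over $c$ gives $Y=1+O(\eps^2)$, so $Z_G(z)\ne0$.

Now let $\deg(v)<\Delta$. Using $p_a\le3/q$ and $z=w+O(\eps^2)$, and then
$r_a\ge1/3$ and $D_a=-t_a\zeta_a$, we find
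\[
\frac{Z_{G+(v,a)}(z)}{Z_G(z)}=1-(1-z)\frac{Y_a}Y
=r_a-(1-w)p_a\zeta_a+O(\eps^2/q)
=r_a\bigl(1+D_a+O(\eps^2/q)\bigr).
\]
Since $t_a\le3/q$, we have $D_a=O(\eps/q)$. So the function
$Z_{G+(v,a)}/(r_aZ_G)$ stays within $1/2$ of $1$ on $U$, and in particular it has
no zero there. Its principal logarithm is continuous and vanishes at $w$, so it
equals $L_{G+(v,a)}-L_G$. By the last display, this logarithm is
$D_a+O(\eps^2/q)$. As $q\ge\Delta$, the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:expanded}}\label{sec:proof}

Take $C$ from Lemma~\ref{lem:taylor}, set $\eps=1/(2500\,C)$, and fix $w\in[0,1]$.
We use induction on the number of vertices. The empty graph has partition
function $1$, so there is nothing to prove for it.

Let $G\in\cG$, let $v$ be any vertex, and let $v_1,\dots,v_d$ be its neighbors,
where $d\le\Delta$. Each $v_i$ has degree less than $\Delta$ in $G-v$. Hence the
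induction hypothesis applies to every pinned graph obtained from $G-v$ by adding
at most one pin at each $v_i$. In particular, the functions $\xi_c$ are defined
on $U$. We bound them by telescoping in two ways.

\paragraph{Recoloring pins.}
Given colors $a$ and $b$, let $H_i$ be $G-v$ with an extra pin of color $a$ at
each of $v_1,\dots,v_{i-1}$, and one of color $b$ at each of $v_{i+1},\dots,v_d$.
We pass from $G_b$ to $G_a$ by recoloring one pin at a time, and step $i$ replaces
$H_i+(v_i,b)$ by $H_i+(v_i,a)$. By \eqref{eq:B},
\begin{equation}\label{eq:osc}
|\xi_a-\xi_b|=|L_{G_a}-L_{G_b}|
\le\sum_{i=1}^d\bigl|L_{H_i+(v_i,a)}-L_{H_i+(v_i,b)}\bigr|\le\eps .
\end{equation}

\paragraph{Adding pins.}
Given a color $c$, let $K_0=G-v$ and $K_i=K_{i-1}+(v_i,c)$, so that $K_d=G_c$. By
\eqref{eq:A},
\begin{equation}\label{eq:size}
|\xi_c|\le\sum_{i=1}^d\bigl|L_{K_i}-L_{K_{i-1}}\bigr|
\le\sum_{i=1}^d\left(\eps\log\frac{Z_{K_{i-1}}(w)}{Z_{K_i}(w)}
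+\frac{C\eps^2}\Delta\right)
\le\eps x_c+C\eps^2 .
\end{equation}

\paragraph{Closing the induction.}
By \eqref{eq:osc}, Lemma~\ref{lem:taylor} applies, so $Z_G$ has no zero in $U$.
Suppose now that $\deg(v)<\Delta$. Lemma~\ref{lem:taylor}, together with
\eqref{eq:osc} and Lemma~\ref{lem:key}(i), gives
\[
\bigl|L_{G+(v,a)}-L_G\bigr|\le\eps\log\frac1{r_a}+\frac{C\eps^2}\Delta,
\]
which is \eqref{eq:A}. Lemma~\ref{lem:taylor}, together with \eqref{eq:size} and
Lemma~\ref{lem:key}(ii) for $\delta=C\eps^2$, gives
\[
\bigl|L_{G+(v,a)}-L_{G+(v,b)}\bigr|
\le|D_a-D_b|+\frac{2C\eps^2}\Delta
\le(0.998+5C\eps)\frac\eps\Delta=\frac\eps\Delta,
\]
which is \eqref{eq:B}. This proves Theorem~\ref{thm:expanded}, and with it
Theorem~\ref{thm:main}.\qed

\section{Concluding remarks}

\paragraph{The constant $1.94$.}
The argument works when the factor
$e^{-1}\bigl(\alpha/(\alpha-1)^2+1/\alpha\bigr)$ in Lemma~\ref{lem:key} is less
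than $1$. This factor is $5/(2e)\approx0.92$ at $\alpha=2$, and it crosses $1$
between $1.93$ and $1.94$. Part~(ii) of that lemma makes no use of
\eqref{eq:osc}, so there may be room for improvement. We do not know whether an
equally short argument can reach the bound $11/6$ of~\cite{SS}.

\paragraph{The width of the region.}
The factor $1/\Delta$ in the radius of $U$ is used only to compare $z^{k_c}$ with
$w^{k_c}$ in Lemma~\ref{lem:taylor}. For $q\ge(2+\delta)\Delta$, Yin and
Zhang~\cite{YZ} obtain a width independent of $\Delta$ away from the endpoint $1$.
It would be interesting to have such a statement below $2\Delta$.

\end{document}
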